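\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
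\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Euler--Maxwell system with weak relaxation]{Global solutions to the compressible Euler--Maxwell system in $\R^3$ uniformly for vanishing collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible Euler--Maxwell system in $\R^3$ with collision frequency $\nu\in[0,1]$. We prove that perturbations of the constant equilibrium which are small independently of $\nu$ exist globally, provided that the generalized vorticity is initially at most a small multiple of $\nu$. The order $\nu$ is the sharp threshold for uniform stability. The $L^p$--$L^2$ decay rates hold in the time variable $\nu t$ with constants independent of $\nu$. As $\nu\to0$, the solution is approximated, uniformly for all $t\ge0$, by the undamped solution multiplied by an explicit damping factor.
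\end{abstract}

\maketitle

\section{Introduction}

An electron fluid which moves through a fixed ion background and loses momentum by collisions obeys the compressible Euler--Maxwell system with relaxation. In units in which the ion density, the plasma frequency and the speed of light are one, it reads
\begin{equation}\label{EM0}
\left\{
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_tu+u\cdot\na u+\rho^{-1}\na p(\rho)=-E-u\times B-\nu u,\\
&\pa_tE-\curl B=\rho u,\qquad \pa_tB+\curl E=0,\\
&\dv E=1-\rho,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the electrons, and $(E,B)$ is the electromagnetic field. The pressure $p$ is smooth near $1$, with $c^2:=p'(1)>0$. The collision frequency $\nu\ge0$ is the inverse of the relaxation time.

There are two separate stability theories for the equilibrium $(1,0,0,0)$. For fixed $\nu>0$, global small solutions were constructed in \cite{D,PWG,UWK,X}. Their decay was studied by Duan \cite{D}, Ueda and Kawashima \cite{UK}, Tan, Wang and Wang \cite{TWW}, and Xu, Mori and Kawashima \cite{XMK}; for the overdamped limit see \cite{CPSX}. For small $\nu$ the underlying energy inequality has the form $\frac{d}{dt}\cE+\nu\cD\lesssim\sqrt{\cE}\,\cD$. The whole perturbation must therefore be $O(\nu)$, and nothing survives as $\nu\to0$. This dependence on the relaxation is stressed in \cite{TWW}.

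For $\nu=0$ the mechanism is dispersion. It does not act on the generalized vorticity
\[
Y:=B-\curl u .
\]
Global solutions with $Y=0$ were obtained by Germain and Masmoudi \cite{GM} and by Ionescu and Pausader \cite{IP}; see also \cite{De,GIP}. Ionescu and Lie \cite{IL} proved that vorticity of size $\delta$ gives a lifespan $\gtrsim1/\delta$, and Sun \cite{Su} studied the two-fluid analogue. These works rest on an analysis of space-time resonances for localized data.

The aim of this paper is a single theory for $0\le\nu\le1$, which includes weakly collisional plasmas carrying waves of amplitude much larger than $\nu$. The closest result we know is that of Rousset and Sun \cite{RS}. They proved stability uniformly in the viscosity for the Navier--Stokes--Poisson system, when the rotational part of the velocity is small compared with the viscosity. In their electron model there is one Klein--Gordon wave, with no quadratic resonance. The system \eqref{EM0} has two Klein--Gordon waves, which do resonate, and its dissipation loses regularity. Moreover, collisions create vorticity already at the linear level:
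\begin{equation}\label{Yeq}
\pa_tY=\curl(u\times Y)+\nu\curl u .
\end{equation}
So for $\nu>0$ the condition $Y=0$, on which the global dispersive theory is built, is not preserved.

Put $n=\rho-1$ and $U=(n,u,E,B)$, and define $h$ by $h'(\rho)=p'(\rho)/\rho$, $h(1)=0$. Since $u\cdot\na u+u\times B=\frac12\na|u|^2+u\times Y$, the system becomes
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\pa_tn+\dv u=-\dv(nu),\\
&\pa_tu+c^2\na n+E+\nu u=F:=F_1-u\times Y,\\
&\pa_tE-\curl B-u=nu,\qquad \pa_tB+\curl E=0,\\
&\dv E=-n,\qquad\dv B=0,\qquad U|_{t=0}=U_0,
\end{aligned}\right.
\end{equation}
where $F_1=-\frac12\na|u|^2-(h'(\rho)-c^2)\na n$.

\smallskip
\noindent\textbf{Notation.} Let $\Omega_i$ be the Lie derivative along the rotation field $e_i\times x$. It equals $(e_i\times x)\cdot\na f$ on scalars and $(e_i\times x)\cdot\na f-e_i\times f$ on vectors. We write $Z^\al$ for a product of $|\al|$ of the operators $\pa_i,\Omega_i$, in any order. These operators obey the Leibniz rule and commute with $\na$, $\dv$, $\curl$ and radial Fourier multipliers. We set
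\[
\br{f,g}_m=\sum_{|\al|\le m}\int Z^\al f\cdot\overline{Z^\al g},\qquad
\norm{f}_m^2=\br{f,f}_m,\qquad \norm{f}_{m,1}^2=\norm{f}_m^2+\norm{\na f}_m^2 .
\]
Letting $\Omega_i$ act on components gives equivalent norms. For dyadic $\la$, $P_\la$ is the radial Littlewood--Paley projection to $\la/2\le|\xi|\le2\la$. The projections onto divergence-free fields and gradients are $\PP$ and $\QQ$, and
\begin{gather*}
K=(1-\Delta)^{-1},\qquad L=-\Delta K=1-K,\\
M_1=1+\curl\curl=\QQ+(1-\Delta)\PP,\qquad M_2=1-c^2\na\dv=(1-c^2\Delta)\QQ+\PP .
\end{gather*}
We fix an integer $N\ge3$ and a number $0<s\le1/16$. Constants may depend on $N$, $s$ and $p$, but \emph{never on $\nu$}.

\smallskip
The energy functional and the dissipation rate are
\[
\cE_N(t)=\norm{U}_{N,1}^2+\sup_{\la\le1}\la^{-2s}\norm{P_\la U}_N^2,\qquad
\cD_N(t)=\norm{(n,u)}_{N,1}^2+\norm{E}_N^2+\norm{L^{1/2}B}_N^2 .
\]
Our main result is the following.

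\begin{theorem}\label{existence}
There are $\ep_0,C>0$ with the following property. Let $0\le\nu\le1$, and assume that $\dv E_0=-n_0$, $\dv B_0=0$ and $\cE_N(0)\le\ep_0^2$. Let $Y_0=B_0-\curl u_0$ and
\[
T_*=\infty\ \text{ if }\ \norm{Y_0}_N\le\ep_0\nu,\qquad\quad T_*=\ep_0/\norm{Y_0}_N\ \text{ otherwise}.
\]
Then \eqref{EM} has a unique solution $U\in C([0,T_*);H^{N+1})$, and
\begin{gather}
\sup_{0\le t<T_*}\cE_N(t)+\nu\int_0^{T_*}\cD_N(t)\,dt\le C\cE_N(0),\label{main1}\\
\sup_{0\le t<T_*}\norm{Y(t)}_N\le C\big(\norm{Y_0}_N+\nu\,\cE_N(0)^{1/2}\big).\label{main2}
\end{gather}
\end{theorem}

The proof uses no analysis of resonant sets. Following Keel, Smith and Sogge \cite{KSS} and Metcalfe and Sogge \cite{MS}, we combine local energy decay with the factor $|x|^{-1}$ supplied by the rotations. This alone diverges logarithmically. However, a Klein--Gordon wave cannot stay on a spherical shell of unit thickness, and this gains a power of $|x|$ (Lemma \ref{free}). The same phenomenon underlies the improved Strichartz estimates used for semilinear problems with radial symmetry or angular regularity in \cite{CH,Gu,GNW,GS}. We apply these bounds on time intervals of length $1/\nu$, and sum over the intervals with interactive energy functionals of the kind used in \cite{D,TWW,UWK}.

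It remains to keep $Y$ of size $\nu$ while it is forced, transported and stretched by much larger waves. We write the wave velocity as the time derivative of a displacement $\zeta$, up to a quadratic error. Passing to $Y-\nu\curl\zeta$ removes the forcing, and a cubic correction of the energy, in the spirit of \cite{Sh,HITW}, removes the stretching.

The condition on $Y_0$ has the optimal order.

\begin{theorem}\label{sharp}
Let $B_*=x_3e^{-|x|^2}(-x_2,x_1,0)$. There is $A_0$ such that, if
\[
A\ge A_0,\qquad 0<\delta\le A^{-11},\qquad 0\le\nu\le A^{-11}\delta,
\]
then the solution with $U_0=(0,0,0,\delta B_*)$ is smooth up to a time $t_*\le A^5/\delta$ at which
\begin{equation}\label{growth}
\norm{U(t_*)}_{H^5}=A\delta,\qquad \norm{U(t_*)}_{H^m}\ge c_mA^{m/5}\delta\quad(m\ge5).
\end{equation}
Here $c_m>0$ depends only on $m$ and $p$.
\end{theorem}

The growth takes place at a hyperbolic stagnation point. We borrow this mechanism from the incompressible Euler equations \cite{BL,Z}.

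The global solutions decay uniformly in $\nu$.

\begin{theorem}\label{decay}
Let $U$ be a solution from Theorem \ref{existence} with $T_*=\infty$. Then
\begin{equation}\label{Linfty}
\int_0^\infty\norm{U(t)}_{L^\infty}^2\,dt\le C\ep_0^2 .
\end{equation}
If $\sup_{\la\le1}\la^{-\sigma}\norm{P_\la U_0}_{L^2}\le K_0$ for some $\sigma\in(0,3/2]$, then
\begin{equation}\label{L2decay}
\norm{U(t)}_{L^2}\le C_0(1+\nu t)^{-\sigma/2},
\end{equation}
where $C_0$ may depend on $K_0$ and $\sigma$, but not on $\nu$. In particular, if $U_0\in L^r$ with $1\le r<2$, then \eqref{L2decay} holds with $\sigma=3(1/r-1/2)$.
\end{theorem}

For fixed $\nu>0$, \eqref{L2decay} is the basic $L^2$ rate of \cite{TWW}. As there, $K_0$ need not be small. Finally, we identify the limit $\nu\to0$ on the whole time axis. Let
\[
\Gamma U=\tfrac12\big(n,\,M_1^{-1}u,\,M_1^{-1}E,\,M_1^{-1}B\big).
\]
Thus $e^{-\nu t\Gamma}$ damps Langmuir waves at the rate $\nu/2$ and electromagnetic waves at the rate $\nu/(2+2|\xi|^2)$.

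\begin{theorem}\label{limit}
For each $\nu\in[0,1]$, let $U^\nu$ be a solution from Theorem \ref{existence} with $T_*=\infty$. If $U^\nu(0)\to U^0(0)$ in $L^2$ as $\nu\to0$, then
\[
\lim_{\nu\to0}\ \sup_{t\ge0}\norm{U^\nu(t)-e^{-\nu t\Gamma}U^0(t)}_{H^N}=0 .
\]
\end{theorem}

\begin{Remark}
Let $N\ge4$. By Theorem \ref{sharp}, \eqref{main1} becomes false if the threshold $\ep_0\nu$ is replaced by any $\omega(\nu)$ with $\omega(\nu)/\nu\to\infty$ as $\nu\to0$. For $1/2\le\theta<1$ one can also take $\delta=\nu^\theta$ and $A=\nu^{-(1-\theta)/11}$. The data are then $O(\nu^\theta)$ in every Schwartz seminorm, while $\norm{U(t_*)}_{H^m}\to\infty$ as $\nu\to0$ for $m\ge55/(1-\theta)$. We do not claim that these solutions blow up.
\end{Remark}

\begin{Remark}
For $\nu=0$, Theorem \ref{existence} contains the lifespan bound of \cite{IL}. It needs four derivatives instead of one hundred, and a weak low-frequency condition replaces the spatial weights. On the other hand, we use the rotation fields, which \cite{GM,TWW} do not. For this reason a nonzero background magnetic field, allowed in \cite{TWW} for fixed $\nu$, is not covered.
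\end{Remark}

Section \ref{section2} contains the a priori estimates. The four theorems are proved in Section \ref{section3}.

\section{Nonlinear energy estimates}\label{section2}

Throughout this section $U$ is a solution on a finite interval $[0,T]$, with $Z^\al U\in C([0,T];H^m)$ for all $m$ and $|\al|\le N$. We fix $\ka\in(0,2]$ with $\ka\ge\nu$, and assume that either $\ka=\nu$ or $\ka T\le1$. In both cases every function $y\ge0$ satisfies
\begin{equation}\label{star}
\ka\int_0^Ty\,dt\le\sup_{[0,T]}y+\nu\int_0^Ty\,dt .
\end{equation}
All constants are independent of $\ka$ and $T$.

\subsection{Preliminary}

For an integer $k\ge0$ and a dyadic $R\ge1$, let
\begin{gather*}
S_k=\{k\le|x|<k+1\},\qquad \br{k}=k+1,\qquad J_R=\{k:R\le\br k<2R\},\\
|f|_{m;k}^2=\sum_{|\al|\le m}\norm{Z^\al f}_{L^2(S_k)}^2 .
\end{gather*}
The first lemma is a form of the weighted Sobolev inequality used in \cite{KSS}.

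\begin{lemma}\label{shell}
Let $i,j\ge0$ be integers with $i+j\ge2$. Uniformly in $k$,
\begin{equation}\label{prod}
\norm{f}_{L^\infty(S_k)}\lesssim\br k^{-1}|f|_{2;k},\qquad
\norm{fg}_{L^2(S_k)}\lesssim\br k^{-1}|f|_{i;k}|g|_{j;k}.
\end{equation}
Moreover $|fg|_{N;k}\lesssim\br k^{-1}|f|_{N;k}|g|_{N;k}$, and for $|\al|\le N$,
\begin{equation}\label{comm}
\norm{\pa_lZ^\al(f\na g)-f\na\pa_lZ^\al g}_{L^2(S_k)}
\lesssim\br k^{-1}\big(|f|_{N;k}|\na g|_{N;k}+|\na f|_{N;k}|g|_{N;k}\big).
\end{equation}
If $G$ is smooth, $G(0)=0$ and $\norm n_N$ is small, then $|G(n)|_{N;k}\lesssim|n|_{N;k}$ and $|\na G(n)|_{N;k}\lesssim|\na n|_{N;k}$.
\end{lemma}

\begin{proof}
For $k\ge1$, $|f|_{m;k}$ is uniformly equivalent to $k$ times the $H^m((0,1)\times\mathbb S^2)$ norm of $(r,\omega)\mapsto f((k+r)\omega)$. For $k=0$ it is equivalent to the $H^m$ norm on the unit ball. So everything except \eqref{comm} follows from the Sobolev and Moser inequalities on two fixed three-dimensional domains.

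The commutator is a sum of terms $\pa_lZ^\be f\,\na Z^\ga g$ and of terms $Z^\be f\,\na\pa_lZ^\ga g$ with $|\be|\ge1$. In both, $|\be|+|\ga|\le N$. For a term of the first kind with $|\be|=N$, use \eqref{prod} with $(i,j)=(0,2)$ and $|\na g|_{2;k}\lesssim|g|_{N;k}$. In all other terms, the two factors together have at least $N-1\ge2$ derivatives to spare with respect to $|f|_{N;k}$ and $|\na g|_{N;k}$, so \eqref{prod} applies.
\end{proof}

The next lemma will be used with the sound speed $c$ and with $c$ replaced by $1$. Estimate \eqref{LE} is the usual local energy decay. Estimate \eqref{gain} improves its factor $R^{1/2}$ when only one shell, which may depend on time, is observed.

\begin{lemma}\label{free}
Let $\Lambda_c=(1-c^2\Delta)^{1/2}$, $f=e^{-it\Lambda_c}\varphi$ and $R\ge1$. Then
\begin{equation}\label{LE}
\norm{f}_{L^2(\R\times\{|x|<R\})}^2\lesssim R\int\min\{1,R^2|\xi|^2\}\frac{1+|\xi|}{|\xi|}|\hat\varphi|^2\,d\xi .
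\end{equation}
If $\hat\varphi$ is supported in $\la/2\le|\xi|\le2\la$, then
\begin{equation}\label{gain}
\Big\Vert\max_{k\in J_R}\norm{f}_{L^2(S_k)}\Big\Vert_{L^2(\R)}\lesssim\norm\varphi_{L^2}\times
\begin{cases}R^{1/2}(1+\la R)^{-1/8},&\la\le1,\\ \la R^{3/8},&\la\ge1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Proof of \eqref{LE}.} The trace inequality of Agmon and H\"ormander \cite{AH} states that
\[
\int_{|x|<R}\Big|\int_{\mathbb S^2}e^{irx\cdot\omega}a(\omega)\,d\omega\Big|^2dx\lesssim Rr^{-2}\norm a_{L^2(\mathbb S^2)}^2\qquad(r,R>0).
\]
By Cauchy--Schwarz the left side is also $\lesssim R^3\norm a_{L^2}^2$. Plancherel's theorem in $t$ gives
\[
\int_\R|f(t,x)|^2dt=C\int_0^\infty\Big|\int_{\mathbb S^2}e^{irx\cdot\omega}\hat\varphi(r\omega)\,d\omega\Big|^2\frac{r^4\,dr}{\Lambda_c'(r)} .
\]
Since $\Lambda_c'(r)\sim r/(1+r)$, \eqref{LE} follows.

\emph{Step 2: An estimate on planes.} Write $x=(x_1,x')$. We claim that every $g\in C_c^\infty(\R^{1+3})$ satisfies
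\begin{equation}\label{slab}
\norm{g}_{L^4_tL^\infty_{x_1}L^2_{x'}}\lesssim\norm{(\pa_t^2+\Lambda_c^2)g}_{L^1_tL^2_x}.
\end{equation}
For $|\xi|\lesssim\mu$ with $\mu\ge1$ we have $\pa_{\xi_1}^2\Lambda_c\gtrsim\mu^{-3}$. By van der Corput's lemma, for each fixed $\xi'$ the one-dimensional propagator, smoothly cut off to these frequencies, has a kernel bounded by $C\mu^{3/2}|t|^{-1/2}$. By the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality, it maps $L^2$ to $L^4_tL^\infty_{x_1}$ with norm $\lesssim\mu^{3/4}$. Plancherel's theorem in $x'$, Minkowski's inequality and summation over dyadic $\mu$ give
$\norm{e^{\pm it\Lambda_c}g_0}_{L^4_tL^\infty_{x_1}L^2_{x'}}\lesssim\norm{g_0}_{H^1}$.
Duhamel's formula now gives \eqref{slab}. By rotation, $x_1$ may be replaced by $x\cdot e$ for any unit vector $e$.

\emph{Step 3: Flattening the shells.} Let $d\ge1$ and $S_k^d=\{k\le|x|\le k+2d\}$. Suppose $R\ge C_1d$, with $C_1$ a large constant. We claim that every smooth solution of $(\pa_t^2+\Lambda_c^2)f=0$ satisfies
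\begin{equation}\label{thick}
\int_\R\max_{k\in J_R}\norm f_{L^2(S_k^d)}^2\,dt\lesssim (d/R)^{1/4}\,\norm{(f,\pa_tf,d\na f)}_{L^2(\R\times\{|x|<4R\})}^2 .
\end{equation}
Put $\ell=(Rd)^{1/2}$ and $\tau=\ell d$. Take a smooth partition $\sum\chi^2=1$ of $\R^{1+3}$, with bounded overlap, adapted to boxes of duration $\tau$ and side $\ell$. Consider a box whose spatial cube meets some $S_k^d$ with $k\in J_R$, and let $e$ be the direction of the center of the cube. On this box $R/4<|x|<4R$ and $|x|-x\cdot e=O(\ell^2/R)=O(d)$. So each $S_k^d$ meets the cube inside a slab of thickness $O(d)$ normal to $e$. By \eqref{slab} and two applications of H\"older's inequality in $t$,
\[
\int_\R\max_{k\in J_R}\norm{\chi f}_{L^2(S_k^d)}^2\,dt
\lesssim d\,\tau^{1/2}\norm{(\pa_t^2+\Lambda_c^2)(\chi f)}_{L^1_tL^2_x}^2
\lesssim d\,\tau^{3/2}\norm{(\pa_t^2+\Lambda_c^2)(\chi f)}_{L^2_{t,x}}^2 .
\]
Since $1\le\tau\le\ell^2$, we have $|(\pa_t^2+\Lambda_c^2)(\chi f)|\lesssim\tau^{-1}|(f,\pa_tf,d\na f)|$ on the box. Summing over the boxes gives \eqref{thick}, because $d\tau^{-1/2}=(d/R)^{1/4}$.

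\emph{Step 4: Proof of \eqref{gain}.} Let $\norm\varphi_{L^2}=1$. If $\la\ge1$, use \eqref{LE} for $R<C_1$, and \eqref{thick} with $d=1$ followed by \eqref{LE} for $R\ge C_1$. Now let $\la\le1$. The one-dimensional Sobolev inequality on outward radial segments of length $d\ge1$ gives
\[
\norm f_{L^2(S_k)}^2\lesssim d^{-1}\norm{(f,d\na f)}_{L^2(S_k^d)}^2 .
\]
If $\la R<C_1$, take $d=R$. Then \eqref{LE} bounds the square of the left side of \eqref{gain} by $C\la R^2\lesssim R$. Otherwise take $d=1/\la$, and apply \eqref{thick} and \eqref{LE} to $f$ and $d\na f$. This gives the bound $Cd^{-1}(d/R)^{1/4}Rd=CR(\la R)^{-1/4}$.
\end{proof}

\subsection{Decomposition and nonlinear terms}

We separate the waves from the vorticity, essentially as in \cite{IL}. Let
\begin{gather*}
v=M_1^{-1}(u+\curl B),\qquad w=u-v=-K\curl Y,\qquad \zeta=M_1^{-1}E,\\
V=(\zeta,\na\zeta,v),\qquad \Phi=M_2^{1/2}E+iM_1^{1/2}v .
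\end{gather*}
Directly from the definitions,
\begin{equation}\label{ident}
n=-\dv\zeta,\quad \QQ v=\QQ u,\quad \curl w=-LY,\quad B=\curl v+KY,\quad \norm w_{N,1}=\norm{L^{1/2}Y}_N .
\end{equation}
Also $\norm\Phi_{L^2}^2=\norm E_{L^2}^2+c^2\norm n_{L^2}^2+\norm{M_1^{-1/2}(u+\curl B)}_{L^2}^2$. Hence
\begin{equation}\label{equiv}
\norm\Phi_N^2+\norm{(V,w)}_{N,1}^2\lesssim\cD_N\lesssim\norm{(n,u)}_{N,1}^2+\norm\Phi_N^2\lesssim\norm U_{N,1}^2 .
\end{equation}
Using $M_1M_2=M_2+\curl\curl$, we obtain from \eqref{EM}
\begin{equation}\label{Ev}
\pa_tE=M_1v+nu,\qquad\pa_tu=-M_2E+F-\nu u,\qquad \pa_tv=-M_2E+M_1^{-1}(F-\nu u).
\end{equation}
Therefore, with $\Lambda=\Lambda_c\QQ+\Lambda_1\PP$,
\begin{equation}\label{Phi}
(\pa_t+i\Lambda)\Phi=\mathcal F:=M_2^{1/2}(nu)+iM_1^{-1/2}(F_1-u\times Y-\nu u).
\end{equation}

Define the space-time norms
\[
\cA=\sup_{R\ge1}R^{s-\frac12}\Big\Vert\max_{k\in J_R}|V|_{N;k}\Big\Vert_{L^2(0,T)},\qquad
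\cB[f]=\sup_{R\ge1}R^{-\frac12}\sum_{|\al|\le N}\norm{Z^\al f}_{L^2((0,T)\times\{|x|<R\})},
\]
and
\begin{align*}
\cX&=\sup_{[0,T]}\cE_N^{1/2}+\Big(\ka\int_0^T\cD_N\,dt\Big)^{1/2}+\cA+\cB[\na V],\\
\ka\cY&=\sup_{[0,T]}\norm Y_N+\Big(\ka\int_0^T\norm w_{N,1}^2\,dt\Big)^{1/2}.
\end{align*}
For the rest of this section we assume a priori that
\begin{equation}\label{apriori}
\cX+\cY\le\ep\ll1,
\end{equation}
and we put $\cX_0=\cE_N(0)^{1/2}+\ep^{1/2}\cX$.

To treat the $L^2$ norm and the negative Besov norm together, we let $\Pi$ denote either the identity or one of the operators $\la^{-s}P_\la$, $\la\le1$. Lemma \ref{shell} and Bernstein's inequality give $\norm{\Pi(fg)}_N\lesssim\norm f_N\norm g_N$. Thus, with $H=(nu,\na(nu),F_1)$,
\begin{equation}\label{crude}
\norm{\Pi H}_N\lesssim\ep\cD_N^{1/2},\qquad\norm{\Pi(u\times Y)}_N\lesssim\ep\ka\cD_N^{1/2}.
\end{equation}
The first bound has no factor $\ka$, so we need a finer one. Let
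\[
\fa_k=|V|_{N;k}+|w|_{N;k},\qquad \fb_k=|\na V|_{N;k}+|\na w|_{N;k}.
\]
By \eqref{ident} and \eqref{prod},
\begin{equation}\label{ab}
|(n,u)|_{N;k}+\br k\norm{(n,u)}_{W^{1,\infty}(S_k)}\lesssim\fa_k,\qquad |(n,\na n,\na u)|_{N;k}\lesssim\fb_k .
\end{equation}
Set
\[
\cQ_R=R^{-1}\Big(\sum_{k\in J_R}\fa_k^2\fb_k^2\Big)^{1/2},\qquad\cQ=\sum_{R\ge1}\cQ_R,\qquad \cR=\cQ\norm U_{N,1}+\norm Y_N\cD_N .
\]

\begin{lemma}\label{nonlinear}
Uniformly in $\Pi$,
\[
\int_0^T\big(\cQ+\norm{\Pi H}_N\big)\,dt\lesssim\ep\cX,\qquad\int_0^T\cR\,dt\lesssim\ep\cX^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{equiv},
\[
R\cQ_R\lesssim\max_{k\in J_R}|V|_{N;k}\Big(\sum_{k\in J_R}|\na V|_{N;k}^2\Big)^{1/2}+\norm w_{N,1}\cD_N^{1/2}.
\]
Cauchy--Schwarz in time gives
\[
\int_0^T\cQ_R\,dt\lesssim R^{-s}\cA\,\cB[\na V]+R^{-1}(\ka^{1/2}\cY)(\ka^{-1/2}\cX)\lesssim R^{-s}\ep\cX .
\]
Summing over dyadic $R$ bounds $\cQ$. The bound for $\cR$ follows, since $\norm Y_N\le\ep\ka$. By Lemma \ref{shell} and \eqref{ab}, $|H|_{N;k}\lesssim\br k^{-1}\fa_k\fb_k$, so $\norm H_N\lesssim\cQ$. Finally, the set $\bigcup_{k\in J_R}S_k$ has volume $O(R^3)$. So Bernstein's inequality gives
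\[
\int_0^T\norm{P_\la H}_N\,dt\lesssim\sum_R\min\{1,(\la R)^{3/2}\}\int_0^T\cQ_R\,dt\lesssim\la^s\ep\cX.\qedhere
\]
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{energy}
Uniformly in $\Pi$,
\[
\sup_{[0,T]}\cE_N+\ka\int_0^T\big(\cD_N+\norm{\Pi(u,\Phi)}_N^2\big)\,dt\lesssim\cX_0^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Order at most $N$.} From \eqref{EM},
\[
\frac12\frac d{dt}\big(c^2\norm{\Pi n}_N^2+\norm{\Pi(u,E,B)}_N^2\big)+\nu\norm{\Pi u}_N^2
\lesssim\cX\norm{\Pi H}_N+\norm{\Pi(u\times Y)}_N\norm{\Pi u}_N .
\]
By \eqref{crude} the last term is $\lesssim\ep\ka(\cD_N+\norm{\Pi u}_N^2)$. We integrate, use Lemma \ref{nonlinear} and \eqref{star}, and absorb the term with $\Pi u$. This gives
\begin{equation}\label{low}
\sup_{[0,T]}\norm{\Pi U}_N^2+\ka\int_0^T\norm{\Pi u}_N^2\,dt\lesssim\cX_0^2 .
\end{equation}

\emph{Step 2: Top order.} Let $D_t=\pa_t+u\cdot\na$ and $(n',u',E',B')=\pa_lZ^\al U$, $|\al|\le N$. From \eqref{EM0},
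\begin{equation}\label{top}
\begin{aligned}
&D_tn'+\rho\dv u'=r_1,&& D_tu'+h'(\rho)\na n'+E'+\nu u'=r_2,\\
&\pa_tE'-\curl B'-u'=\pa_lZ^\al(nu),&&\pa_tB'+\curl E'=0 .
\end{aligned}
\end{equation}
The remainders consist of commutators and of the Lorentz term $-\pa_lZ^\al(u\times B)$. By \eqref{comm} and \eqref{ab}, the commutators are $O(\br k^{-1}\fa_k\fb_k)$ in $L^2(S_k)$. By \eqref{prod},
\[
\norm{\pa_lZ^\al(u\times B)}_{L^2(S_k)}\lesssim\br k^{-1}\big(\fa_k|(B,\na B)|_{N;k}+\fb_k|B|_{2;k}\big),
\]
where the last term arises only when $N+1$ derivatives fall on $u$. Since $B=Y+\curl u$, we have $|B|_{2;k}\lesssim\norm Y_N+\fa_k$. Consequently
\begin{equation}\label{rem}
\sum_k\fb_k\norm{(r_1,r_2)}_{L^2(S_k)}+\sum_k\fb_k^2\norm{(n,u)}_{W^{1,\infty}(S_k)}\lesssim\cR .
\end{equation}
Multiply \eqref{top} by $(\rho^{-1}h'(\rho)n',u',E',B')$ and integrate by parts. The terms $E'\cdot u'$ cancel. Derivatives of the coefficients contribute $O(\int|\na(n,u)|\,|(n',u')|^2)$. By \eqref{rem} and $\norm H_N\lesssim\cQ$,
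\[
\frac12\frac d{dt}\int\big(\rho^{-1}h'(\rho)|n'|^2+|(u',E',B')|^2\big)+\nu\norm{u'}_{L^2}^2\lesssim\cR .
\]
Together with \eqref{low}, \eqref{star} and Lemma \ref{nonlinear}, this gives
\begin{equation}\label{udiss}
\sup_{[0,T]}\cE_N+\ka\int_0^T\norm{\Pi u}_{N,1}^2\,dt\lesssim\cX_0^2 .
\end{equation}

\emph{Step 3: Dissipation of $\Phi$ and $\na n$.} By \eqref{Ev}, for $0\le m\le N$,
\begin{align*}
\frac d{dt}\br{\Pi(2u-v),\Pi E}_m+\norm{\Pi\Phi}_m^2
&=2\br{M_1^{1/2}\Pi u,M_1^{1/2}\Pi v}_m+\br{\Pi(2u-v),\Pi(nu)}_m\\
&\quad+\br{(2-M_1^{-1})\Pi(F-\nu u),\Pi E}_m .
\end{align*}
Hence
\begin{equation}\label{hypo}
\frac d{dt}\br{\Pi(2u-v),\Pi E}_m+\frac12\norm{\Pi\Phi}_m^2\lesssim\norm{\Pi u}_{m,1}^2+\norm{\Pi(F,nu)}_m^2 .
\end{equation}
Since $\br{E,\na n}_N=\norm n_N^2$, the first two equations of \eqref{EM} give in the same way
\[
\frac d{dt}\br{u,\na n}_N+\norm n_N^2+\frac{c^2}2\norm{\na n}_N^2\lesssim\norm u_{N,1}^2+\norm{(F,\na(nu))}_N^2 .
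\]
Multiply these two inequalities, with $m=N$, by $\ka$ and integrate. The lemma follows from \eqref{udiss}, \eqref{crude} and \eqref{equiv}.
\end{proof}

\subsection{Dispersive estimates}

\begin{lemma}\label{dispersive}
We have $\cA+\cB[\na V]\lesssim\cX_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to free waves.} If $\ka T\le1$, let $I_1=[0,T]$. Otherwise divide $[0,T]$ into intervals $I_j$ with lengths in $[1/\ka,2/\ka]$. Let $t_j$ minimize $\norm{\Pi\Phi}_N$ on $I_j$. By Lemma \ref{energy}, $\sum_j\norm{\Pi\Phi(t_j)}_N^2\lesssim\cX_0^2$. By \eqref{crude} and Lemmas \ref{nonlinear} and \ref{energy},
\[
\sum_j\Big(\int_{I_j}\norm{\Pi\mathcal F}_N\,dt\Big)^2
\lesssim\Big(\int_0^T\norm{\Pi H}_N\,dt\Big)^2+\frac1\ka\int_0^T\big(\ep^2\ka^2\cD_N+\nu^2\norm{\Pi u}_N^2\big)\,dt\lesssim\cX_0^2 .
\]
On $I_j$ we write Duhamel's formula for \eqref{Phi} from $t_j$ and use Minkowski's inequality. The norms in Lemma \ref{free} are $L^2$ norms in time, so their squares add over $j$. Therefore each bound that Lemma \ref{free} gives for $e^{-it\Lambda}\varphi$ in terms of $\norm\varphi_{L^2}$ holds on $[0,T]$ for $\Pi Z^\al\Phi$, $|\al|\le N$, with $\cX_0$ in place of $\norm\varphi_{L^2}$.

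The field $V$ is obtained from $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$ by bounded Fourier multipliers which preserve real functions. For $\na\zeta$, $\na^2\PP\zeta$ and $\na\PP v$ the symbols are $O(|\xi|/(1+|\xi|))$. So \eqref{LE} gives
\begin{equation}\label{B1}
\cB[(n,\na\zeta,\na^2\PP\zeta,\na\PP v)]\lesssim\cX_0 .
\end{equation}

\emph{Step 2: Acoustic waves at top order.} Here \eqref{Phi} loses a derivative, and we use a Morawetz multiplier instead. Let $q=Z^\al n$ and $\psi=\dv Z^\al u$, $|\al|\le N$. From \eqref{EM}, from the first equation of \eqref{top}, and from the trace of the second,
\[
D_tq+\psi=\tilde r_0,\qquad D_t\na q+\rho\na\psi=\tilde r_1,\qquad D_t\psi+h'(\rho)\Delta q-q+\nu\psi=\tilde r_2 .
\]
Here $\tilde r_0=u\cdot\na q-Z^\al\dv(nu)$, and all three remainders satisfy the bound for $r_1,r_2$ in \eqref{rem}. Also $\norm{(q,\na q,\psi)}_{L^2(S_k)}\lesssim\fb_k$. For $R\ge1$ let
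\[
b=(R^2+|x|^2)^{-1/2},\qquad X=bx,\qquad\mathcal Mq=X\cdot\na q+bq,\qquad\theta=\tfrac12R^2b^3 .
\]
The functions $X$, $b$ and their derivatives are bounded uniformly in $R$, and
\[
\tfrac12\dv X-b=\theta,\qquad \na X\ge2\theta\,\mathrm{Id},\qquad\Delta b\le0 .
\]
Using $\frac d{dt}\int f=\int(D_tf+f\dv u)$ and \eqref{rem}, we find
\[
\frac d{dt}\int\psi\mathcal Mq=\int\big(q-h'(\rho)\Delta q\big)\mathcal Mq-\int\psi(\rho X\cdot\na\psi+b\psi)+O(\cR+\nu\cD_N).
\]
Replace $h'(\rho)$ by $c^2$ and $\rho$ by $1$. After integration by parts the error is bounded by $C\int|(n,\na n)|\,|(q,\na q,\psi)|^2\lesssim\cR$. For the main terms we have $\int f\mathcal Mf=-\int\theta f^2$ and
\[
-\int\Delta q\,\mathcal Mq=\int\Big(\sum_{i,j}\pa_iX_j\pa_iq\,\pa_jq-\theta|\na q|^2-\tfrac12q^2\Delta b\Big)\ge\int\theta|\na q|^2 .
\]
Thus
\[
\int\theta\big(\psi^2+c^2|\na q|^2\big)\le\frac d{dt}\int\psi\mathcal Mq+\int\theta q^2+C(\cR+\nu\cD_N).
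\]
We have $\theta\gtrsim1/R$ on $|x|<R$, and a dyadic decomposition in $|x|$ gives $\int_0^T\!\int\theta q^2\lesssim\cB[n]^2$. So \eqref{B1} and Lemmas \ref{nonlinear} and \ref{energy} give $\cB[(\na n,\dv u)]\lesssim\cX_0$.

The operator $\na^2\Delta^{-1}$ is bounded for the norm $\cB$. Indeed, to estimate it on $|x|<R$, use its $L^2$ bound for the part of $f$ in $|x|<2R$. Its kernel is $O(|x|^{-3})$, so the part of $f$ in $|x|\sim R'\ge2R$ contributes at most $C(R/R')^{3/2}R'^{1/2}\cB[f]$. These terms sum to $CR^{1/2}\cB[f]$. Since $\na^2\QQ\zeta=-\na^2\Delta^{-1}\na n$ and $\na\QQ v=\na^2\Delta^{-1}\dv u$, we conclude with \eqref{B1} that $\cB[\na V]\lesssim\cX_0$.

\emph{Step 3: The bound for $\cA$.} Fix $R$ and a dyadic $\mu\ge1$ with $\mu\sim R^{1/16}$. By Step 1 and \eqref{gain},
\[
\Big\Vert\max_{k\in J_R}|P_{\le\mu}V|_{N;k}\Big\Vert_{L^2(0,T)}
\lesssim\cX_0\Big(\sum_{\la\le1}\frac{\la^sR^{1/2}}{(1+\la R)^{1/8}}+\sum_{1<\la\le\mu}\la R^{3/8}\Big)
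\lesssim\cX_0\big(R^{1/2-s}+R^{7/16}\big).
\]
For the high frequencies, let $f=Z^\al V$. Then
\[
\norm{f-f(\cdot-y)}_{L^2((0,T)\times\{|x|<2R\})}\lesssim|y|(R+|y|)^{1/2}\cB[\na V].
\]
We integrate this in $y$ against the kernel of $P_{\le\mu}$, which has integral one. It follows that $V-P_{\le\mu}V$ contributes at most $C\mu^{-1}R^{1/2}\cB[\na V]\lesssim R^{7/16}\cX_0$. Since $s\le1/16$, we obtain $\cA\lesssim\cX_0$.
\end{proof}

\subsection{Vorticity estimates}

\begin{lemma}\label{vorticity}
We have $\ka\cY\lesssim\norm{Y_0}_N+\nu\cX$.
\end{lemma}

\begin{proof}
\emph{Step 1: Removing the forcing.} By \eqref{Ev},
\begin{equation}\label{usplit}
u=\pa_t\zeta+w-M_1^{-1}(nu).
\end{equation}
Let $W=Y-\nu\curl\zeta$. By \eqref{Yeq} and \eqref{ident},
\begin{equation}\label{Weq}
\pa_tW+\nu LW=\curl(u\times Y)-\nu K\curl(nu)-\nu^2L\curl\zeta .
\end{equation}
Equivalently, $D_tW=W\cdot\na u-W\dv u+S$, where
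\[
S=-\nu LW-\nu^2L\curl\zeta+\nu G,\qquad G=\curl(u\times\curl\zeta)-K\curl(nu).
\]
Lemma \ref{shell} gives $\norm G_N\lesssim\cQ$. Put
\[
\cW=\sup_{[0,T]}\norm W_N+\Big(\ka\int_0^T\norm{L^{1/2}W}_N^2\,dt\Big)^{1/2}.
\]
By \eqref{ident} and \eqref{equiv}, $\ka\cY\lesssim\cW+\nu\cX$ and $\norm{W(0)}_N\lesssim\norm{Y_0}_N+\nu\cX$. So it suffices to prove
\begin{equation}\label{Wgoal}
\cW^2\lesssim\norm{W(0)}_N^2+\ep\cW^2+\nu\cX\cW .
\end{equation}

\emph{Step 2: The cubic form.} Let $[f]=\sup_k\br k^{-1}(|f|_{N;k}+|\na f|_{N;k})$. Then $[f]\lesssim\norm f_{N,1}$, and
\begin{equation}\label{bracket}
\norm{[V]}_{L^2(0,T)}\lesssim\sum_RR^{-1}\big(R^{1/2-s}\cA+R^{1/2}\cB[\na V]\big)\lesssim\cX .
\end{equation}
Hence $[u]$, $[\zeta]$ and $[\na\zeta]$ are $O(\ep)$ both in $L^2(0,T)$ and in $L^\infty(0,T)$.

Below, $f^{(\be)}$ denotes any component of $Z^\be f$ or of $\na Z^\be f$. If $|\be|\le N$ and $m\ge\max\{0,|\be|-1\}$, then $N-|\be|+m\ge2$, and \eqref{prod} gives
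\begin{equation}\label{bil}
\norm{f^{(\be)}g}_{L^2}\lesssim[f]\,\norm g_m .
\end{equation}
For $|\al|\le N$, the field $W_\al=Z^\al W$ satisfies
\[
D_tW_\al=T_\al(u)+Z^\al S,\qquad T_\al(f)=Z^\al(W\cdot\na f-W\dv f-f\cdot\na W)+f\cdot\na W_\al .
\]
The components of $T_\al(f)$ are sums of products $f^{(\be)}W_\ga$, with $|\be|,|\ga|\le|\al|$ and $|\be|+|\ga|\le|\al|+1$. Here and below we omit component indices. By the Leibniz rule and \eqref{bil},
\begin{equation}\label{DtW}
\norm{D_tW_\al}_{N-|\al|}\lesssim[u]\norm W_N+\norm S_N .
\end{equation}
The energy identity is
\begin{equation}\label{Wen}
\frac12\frac d{dt}\norm W_N^2=\cC(u)+\br{S,W}_N,\qquad
\cC(f)=\sum_{|\al|\le N}\int\Big(\tfrac12|W_\al|^2\dv f+T_\al(f)\cdot W_\al\Big).
\end{equation}
The form $\cC$ is linear in $f$. It is a fixed linear combination of integrals
\begin{equation}\label{terms}
\int f^{(\be)}W_\ga W_\al,\qquad|\al|,|\be|,|\ga|\le N,\quad|\be|+|\ga|\le N+1 .
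\end{equation}
By \eqref{bil} with $m=N-|\ga|$, we have $|\cC(f)|\lesssim[f]\norm W_N^2$.

\emph{Step 3: The three parts of $\cC(u)$.} We insert \eqref{usplit}. First, $[M_1^{-1}(nu)]\lesssim\norm H_N\lesssim\cQ$. So the time integral of $|\cC(M_1^{-1}(nu))|$ is $O(\ep\cW^2)$.

Second, in $\cC(w)$ we split $W_\ga=LW_\ga+KW_\ga$ in each term \eqref{terms}. For the first part we use \eqref{bil}. For the second we use
\begin{equation}\label{Kinf}
\norm{Kg}_{L^\infty}\lesssim\norm{L^{1/2}g}_{L^2},
\end{equation}
which is Cauchy--Schwarz in frequency. We obtain
\[
\int_0^T|\cC(w)|\,dt\lesssim\cW\int_0^T\norm w_{N,1}\norm{L^{1/2}W}_N\,dt\le\cY\cW^2\le\ep\cW^2 .
\]

Third, in $\cC(\pa_t\zeta)$ we integrate by parts along the flow, which avoids a loss of derivatives:
\begin{align*}
\frac d{dt}\int\zeta^{(\be)}W_\ga W_\al-\int\pa_t\zeta^{(\be)}W_\ga W_\al
&=\int\big(u\cdot\na\zeta^{(\be)}+\zeta^{(\be)}\dv u\big)W_\ga W_\al\\
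&\quad+\int\zeta^{(\be)}(D_tW_\ga)W_\al+\int\zeta^{(\be)}W_\ga D_tW_\al .
\end{align*}
In each integral on the right we put the factor with index $\al$ in $L^2$, and apply \eqref{bil} with $m=N-|\ga|$ to the rest. Using \eqref{DtW} and $\norm u_{W^{1,\infty}}\lesssim[u]$, we get
\[
\Big|\frac d{dt}\cC(\zeta)-\cC(\pa_t\zeta)\Big|\lesssim[u]\big([\zeta]+[\na\zeta]\big)\norm W_N^2+[\zeta]\norm S_N\norm W_N .
\]
The first term has time integral $O(\ep^2\cW^2)$, and $|\cC(\zeta)|\lesssim\ep\cW^2$. For the second term we use $[\zeta]\in L^2$ against the linear part of $S$, and $[\zeta]\in L^\infty$ against $G$. Since $\nu\le\ka\le2$,
\[
\int_0^T[\zeta]\norm S_N\,dt\lesssim\ep\big(\nu\ka^{-1/2}\cW+\nu^2\ka^{-1/2}\cX+\nu\ep\cX\big)\lesssim\ep(\cW+\nu\cX).
\]
Altogether, $|\int_0^t\cC(u)\,dt'|\lesssim\ep\cW^2+\nu\cX\cW$ for all $t\le T$.

\emph{Step 4: Conclusion.} We have
\[
\br{S,W}_N+\nu\norm{L^{1/2}W}_N^2\lesssim\nu^2\cD_N^{1/2}\norm{L^{1/2}W}_N+\nu\cQ\cW ,
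\]
and the time integral of the right side is $O(\nu\cX\cW)$. Integrating \eqref{Wen} and using \eqref{star}, we obtain \eqref{Wgoal}.
\end{proof}

\section{Proof of theorems}\label{section3}

We use the local theory for symmetrizable hyperbolic systems \cite{K}. Data in $H^m$, $m\ge3$, with small $H^3$ norm generate a unique solution which is continuous in $H^m$. It persists as long as its $H^3$ norm stays small. On bounded time intervals, such solutions depend continuously in $L^2$ on the data and on $\nu$.

We also use the physical energy. For small $\norm n_{L^\infty}$ it satisfies
\begin{equation}\label{phys}
\cH:=\int\Big(\frac{\rho|u|^2+|E|^2+|B|^2}2+\int_1^\rho h\Big)dx\sim\norm U_{L^2}^2,\qquad\frac{d\cH}{dt}=-\nu\int\rho|u|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{existence}}

\emph{Step 1. Smooth data.} Suppose that $\hat U_0$ has compact support. Then $Z^\al U_0\in H^m$ for all $m$ and $|\al|\le N$. This regularity persists, by the usual energy estimates for difference quotients along translations and rotations, which are symmetries of the system. The linear part of \eqref{EM} is bounded on frequencies $\lesssim1$, and the nonlinear terms and their $Z$-derivatives lie in $L^1$. So the Besov part of $\cE_N$ stays finite and continuous. Thus, for fixed $\ka$, $\cX$ and $\cY$ are continuous functions of $T$.

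Fix a finite $T_1<T_*$. If $T_*<\infty$, let $\ka=\norm{Y_0}_N/\ep_0$. If $T_*=\infty$ and $\nu>0$, let $\ka=\nu$. If $\nu=0$ and $Y_0=0$, let $\ka=\min\{1,1/T_1\}$. In all cases $\ka$ is admissible for every $T\le T_1$, and $\norm{Y_0}_N\le\ep_0\ka$. At $T=0$ we have $\cX+\cY\le2\ep_0$.

As long as \eqref{apriori} holds, Lemmas \ref{energy} and \ref{dispersive} give $\cX\lesssim\cE_N(0)^{1/2}+\ep^{1/2}\cX$. Fix $\ep$ small. With Lemma \ref{vorticity} we obtain
\begin{equation}\label{closed}
\cX\lesssim\cE_N(0)^{1/2},\qquad\ka\cY\lesssim\norm{Y_0}_N+\nu\cE_N(0)^{1/2},\qquad \cX+\cY\lesssim\ep_0 .
\end{equation}
For $\ep_0\ll\ep$ this improves \eqref{apriori}. By continuity the solution reaches $T_1$ and satisfies \eqref{closed}. Letting $T_1\to T_*$ gives \eqref{main1} and \eqref{main2}.

\emph{Step 2. General data.} Replace $U_0$ by $P_{\le\mu}U_0$. This preserves the constraints and increases neither $\cE_N(0)$ nor $\norm{Y_0}_N$. As $\mu\to\infty$, the corresponding solutions are bounded in $H^{N+1}$ and converge in $C([0,T_1];L^2)$ to the solution with data $U_0$. The bounds \eqref{closed} pass to the limit by weak lower semicontinuity.\hfill$\Box$

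\subsection{Proof of Theorem \ref{sharp}}

Suppose that $\norm{U(t)}_{H^5}\le A\delta$ on $[0,t_1]$, where $t_1=A^5/\delta$. We derive a contradiction for large $A$.

\emph{Step 1. Symmetry.} The data are invariant under all orthogonal maps that preserve the $x_3$-axis, with $B$ transforming as an axial vector. By uniqueness the solution is invariant too. Hence $u(t,0)=0$, the flow preserves $\{x_3>0\}$, $u$ is parallel to the axis on the axis, and
\[
Y=\eta\,x^\perp,\qquad\curl u=\omega\,x^\perp,\qquad x^\perp=(-x_2,x_1,0),
\]
with $\eta$ and $\omega$ odd in $x_3$. We have $\eta=\int_0^1(\pa_1Y_2)(rx_1,x_2,x_3)\,dr$, and similarly for $\omega$. Since $H^4\subset C^{2,1/2}$,
\begin{equation}\label{holder}
\norm{(\eta,\omega)}_{C^{1,1/2}}\lesssim A\delta .
\end{equation}
By axial symmetry $x^\perp\cdot\na u=u\cdot\na x^\perp$, so \eqref{Yeq} becomes $D_t(\eta/\rho)=\nu\omega/\rho$. Initially $\eta=\delta x_3e^{-|x|^2}$. Since $\nu A\delta t_1\le A^{-5}\delta$, it follows that
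\begin{equation}\label{sign}
\eta\ge-CA^{-5}\delta\quad\text{for }x_3>0 .
\end{equation}
Moreover, $a(t)=\pa_3(\eta/\rho)(t,0)=\pa_3\eta(t,0)/\rho(t,0)$ satisfies
\begin{equation}\label{ode}
a'+\pa_3u_3(t,0)\,a=O(\nu A\delta),\qquad a(0)=\delta .
\end{equation}

\emph{Step 2. The strain at the origin.} Let $b(t)=-\pa_3w_3(t,0)$. By \eqref{usplit} and Sobolev's inequality,
\begin{equation}\label{strain}
\int_0^t\big(\pa_3u_3(t',0)+b(t')\big)\,dt'=O(A\delta+A^2\delta^2t_1)=O(A^{-4}).
\end{equation}
We have $w=-K\curl Y$, and $K$ has the kernel $e^{-|y|}/(4\pi|y|)$. Two integrations by parts give
\[
b(t)=\int\eta(t,y)\,y_3\,\frac{(y_1^2+y_2^2)(|y|^2+3|y|+3)e^{-|y|}}{4\pi|y|^5}\,dy .
\]
Suppose $a(t)\ge\delta/4$. By \eqref{holder}, $\eta y_3\gtrsim\delta y_3^2$ on a ball about $0$ of radius $\sim A^{-2}$. This ball contributes at least a constant times $A^{-4}\delta$. By \eqref{sign} and oddness, its complement contributes at least $-CA^{-5}\delta$. Thus $b(t)\ge c_0A^{-4}\delta$ for large $A$, with $c_0>0$ independent of $A$.

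\emph{Step 3. Growth.} As long as $a\ge\delta/4$, we have $b\ge0$. So \eqref{ode} and \eqref{strain} give
\[
a(t)=\delta\big(1+O(A^{-4})\big)\exp\int_0^tb\ \ge\ \frac\delta2\exp\big(c_0A^{-4}\delta t\big).
\]
By continuity this holds on $[0,t_1]$. Hence $a(t_1)\ge\frac12\delta e^{c_0A}$, which contradicts \eqref{holder}.

The solution persists while its $H^5$ norm is at most $A\delta\ll1$, and initially this norm is less than $A\delta$. So it equals $A\delta$ at a first time $t_*\le t_1$. By \eqref{phys}, $\norm{U(t_*)}_{L^2}\lesssim\delta$. The inequality $\norm U_{H^5}\lesssim\norm U_{L^2}^{1-5/m}\norm U_{H^m}^{5/m}$ then gives \eqref{growth}.\hfill$\Box$

\subsection{Proof of Theorem \ref{decay}}

By \eqref{ident}, \eqref{prod}, \eqref{Kinf} and $E=\zeta+\curl\curl\zeta$, we have $\norm U_{L^\infty}\lesssim[V]+\norm w_{N,1}$. So \eqref{Linfty} follows from \eqref{bracket} and \eqref{closed}. For \eqref{L2decay} we may assume $\nu t\ge1$. Constants may now depend on $K_0$ and $\sigma$.

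\emph{Step 1. Low frequencies.} Let $d(t)=\norm{(u,\Phi)}_{L^2}$, so that $\nu\int_0^\infty d^2\lesssim1$. Since $\norm{\na KY}_{L^2}=\norm w_{L^2}\lesssim d$, \eqref{ident} gives
\begin{equation}\label{Ud}
\norm U_{L^2}\lesssim d+\norm{P_{\le1}W}_{L^2}.
\end{equation}
Let $\la\le1$. By \eqref{main2}, $\norm Y_{L^2}\lesssim\nu$. So by Bernstein's inequality, $P_\la$ applied to the right side of \eqref{Weq} is $O(\nu\la^{5/2}d)$ in $L^2$. Also $\norm{P_\la W(0)}_{L^2}\lesssim\la^\sigma$, and the symbol of $L$ is $\sim\la^2$ at these frequencies. Duhamel's formula and summation over $\la$ give
\begin{equation}\label{Wlow}
\norm{P_{\le1}W(t')}_{L^2}\lesssim(1+\nu t')^{-\sigma/2}+\nu\int_0^{t'}\big(1+\nu(t'-\tau)\big)^{-5/4}d(\tau)\,d\tau .
\end{equation}
Let $t'\in[t/2,t]$. By Cauchy--Schwarz, the part $\tau\le t/4$ of the integral contributes $O((\nu t)^{-3/4})$. By Young's inequality, the remaining part is bounded in $L^2(dt')$ by $C\norm d_{L^2(t/4,\infty)}$. Since $\cH$ is nonincreasing, \eqref{Ud} and \eqref{Wlow} yield
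\begin{equation}\label{avg}
\norm{U(t)}_{L^2}^2\lesssim\frac1t\int_{t/2}^t\norm{U(t')}_{L^2}^2\,dt'\lesssim(\nu t)^{-\sigma}+\frac1{\nu t}\,\nu\int_{t/4}^\infty d^2\,d\tau .
\end{equation}
This proves \eqref{L2decay} for $\sigma\le1$.

\emph{Step 2. The range $1<\sigma\le3/2$.} By Step 1 and \eqref{phys}, $\nu\int_t^\infty\norm u_{L^2}^2\lesssim\cH(t)\lesssim(1+\nu t)^{-1}$ for all $t\ge0$. Interpolation with $\nu\int_0^\infty\norm u_{H^4}^2\lesssim1$ gives $\nu\int_t^\infty\norm u_{H^1}^2\lesssim(1+\nu t)^{-3/4}$. Now use \eqref{hypo} with $m=0$ and $\Pi$ the identity. Its last term can be absorbed, because $\norm{(F,nu)}_{L^2}\lesssim\ep_0\norm{(n,u)}_{L^2}\lesssim\ep_0d$. Hence $\nu\int_t^\infty d^2\lesssim(1+\nu t)^{-3/4}$, and \eqref{avg} gives \eqref{L2decay}. The statement for $L^r$ data follows from Bernstein's inequality.\hfill$\Box$

\subsection{Proof of Theorem \ref{limit}}

By \eqref{main1} and interpolation, it suffices to prove convergence in $L^2$. We use a relative energy argument in the sense of Dafermos \cite{Da}.

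\emph{Step 1. Scattering for $\nu=0$.} Let $\mathcal S(t)$ be the group of the linearized system with $\nu=0$. It is unitary for the inner product
\[
\br{U,U'}_*=\int\big(c^2nn'+u\cdot u'+E\cdot E'+B\cdot B'\big),
\]
and it preserves the relations $n=-\dv E$ and $B=\curl u$. By \eqref{main2}, $Y=0$ for the solution $U^0$. Its nonlinear terms therefore belong to $L^1(0,\infty;L^2)$, by Lemma \ref{nonlinear}. So $U^0(t)-\mathcal S(t)U_+\to0$ in $L^2$ as $t\to\infty$, for some $U_+$ which satisfies the two relations.

\emph{Step 2. A damped linear wave.} Let $\varphi$ be real, satisfy the two relations, and have $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$. Such fields approximate $U_+$ in $L^2$. Put $\tilde U=e^{-\nu t\Gamma}\mathcal S(t)\varphi$ and
\[
U^a=\tilde U+\nu\,(0,\,u_1,\,0,\,B_1),\qquad B_1=\tfrac12K^2\curl\tilde E,\qquad u_1=-\tfrac12M_1^{-1}\tilde E-\curl B_1 .
\]
Since $\pa_t\tilde E=M_1\tilde u-\frac\nu2M_1^{-1}\tilde E$, we have
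\[
\pa_tB_1=\tfrac12K\tilde B+O(\nu),\qquad\pa_tu_1=-\tilde u+\tfrac12M_1^{-1}\tilde u+O(\nu).
\]
Insert $U^a$ in the linear part of \eqref{EM}, including the term $\nu u$. The equations for $n$ and $E$ hold exactly, and in the other two the terms of order $\nu$ cancel. The residual is thus at most $C_\varphi\nu^2e^{-c_\varphi\nu t}$ in $L^2$, for some $c_\varphi>0$.

The functions $e^{-\nu t\Gamma}\varphi$ have Fourier transforms in a bounded subset of $C_c^\infty(\R^3\setminus\{0\})$. So stationary phase gives $\norm{U^a(t)}_{L^\infty}\le C_\varphi(1+t)^{-3/2}$, uniformly in $\nu$.

\emph{Step 3. Relative energy.} Write $U=U^\nu$ and $\cH_a=\cH-\br{U,U^a}_*+\frac12\norm{U^a}_*^2$. Then
\[
\big|\cH_a-\tfrac12\norm{U-U^a}_*^2\big|\lesssim\int|n||U|^2\lesssim\ep_0\norm{U-U^a}_*^2+C_\varphi(1+t)^{-3/2}.
\]
The nonlinear terms of \eqref{EM} are bounded in $L^1(\R^3)$, uniformly in $t$ and $\nu$. Hence \eqref{phys} and Step 2 give
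\[
\frac{d\cH_a}{dt}\le-\nu\int\big(\rho|u|^2-2u\cdot u^a+|u^a|^2\big)+C_\varphi\big((1+t)^{-3/2}+\nu^2e^{-c_\varphi\nu t}\big).
\]
The first term is at most $\nu\int(\rho^{-1}-1)|u^a|^2\le C_\varphi(1+t)^{-3/2}$. So for $T\ge1$,
\[
\sup_{t\ge T}\norm{U^\nu(t)-U^a(t)}_*^2\le C\norm{U^\nu(T)-U^a(T)}_*^2+C_\varphi\big(T^{-1/2}+\nu\big).
\]
Since $e^{-\nu t\Gamma}$ is a contraction, we also have
\[
\norm{U^a(t)-e^{-\nu t\Gamma}U^0(t)}_*\le C_\varphi\nu+\norm{\varphi-U_+}_*+\norm{U^0(t)-\mathcal S(t)U_+}_* .
\]
On the fixed interval $[0,T]$, both $U^\nu$ and $e^{-\nu t\Gamma}U^0$ converge to $U^0$ uniformly in $L^2$ as $\nu\to0$. We let first $\nu\to0$, then $T\to\infty$, and finally $\varphi\to U_+$. This proves the theorem.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976).

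\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, Invent. Math. 201 (2015).

\bibitem{CH} T. Candy and S. Herr, Transference of bilinear restriction estimates to quadratic variation norms and the Dirac--Klein--Gordon system, arXiv:1605.04882.

\bibitem{CPSX} T. Crin-Barat, Y.-J. Peng, L.-Y. Shou and J. Xu, A new characterization of the dissipation structure and the relaxation limit for the compressible Euler--Maxwell system, arXiv:2407.00277.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979).

\bibitem{De} Y. Deng, Multispeed Klein--Gordon systems in dimension three, arXiv:1602.01820.

\bibitem{D} R. Duan, Global smooth flows for the compressible Euler--Maxwell system: relaxation case, arXiv:1006.3606.

\bibitem{GM} P. Germain and N. Masmoudi, Global existence for the Euler--Maxwell system, arXiv:1107.1595.

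\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, Global solutions of the Euler--Maxwell two-fluid system in 3D, arXiv:1303.1060.

\bibitem{Gu} Z. Guo, Sharp spherically averaged Strichartz estimates for the Schr\"odinger equation, arXiv:1406.2525.

\bibitem{GNW} Z. Guo, K. Nakanishi and S. Wang, Small energy scattering for the Klein--Gordon--Zakharov system with radial symmetry, arXiv:1208.1657.

\bibitem{GS} Z. Guo and J. Shen, Scattering for the quadratic Klein--Gordon equations, arXiv:1906.01809.

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for a Burgers--Hilbert equation via a modified energy method, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{IL} A. D. Ionescu and V. Lie, Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity, arXiv:1611.03756.

\bibitem{IP} A. D. Ionescu and B. Pausader, Global solutions of quasilinear systems of Klein--Gordon equations in 3D, arXiv:1208.2661.

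\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002).

\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, SIAM J. Math. Anal. 38 (2006).

\bibitem{PWG} Y.-J. Peng, S. Wang and Q. Gu, Relaxation limit and global existence of smooth solutions of compressible Euler--Maxwell equations, SIAM J. Math. Anal. 43 (2011).

\bibitem{RS} F. Rousset and C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier--Stokes--Poisson system, arXiv:1911.08978.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985).

\bibitem{Su} C. Sun, Large time existence of Euler--Korteweg equations and two-fluid Euler--Maxwell equations with vorticity, arXiv:2008.08354.

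\bibitem{TWW} Z. Tan, Y. J. Wang and Y. Wang, Decay estimates of solutions to the compressible Euler--Maxwell system in $\R^3$, arXiv preprint, July 2012.

\bibitem{UK} Y. Ueda and S. Kawashima, Decay property of regularity-loss type for the Euler--Maxwell system, Methods Appl. Anal. 18 (2011).

\bibitem{UWK} Y. Ueda, S. Wang and S. Kawashima, Dissipative structure of the regularity-loss type and time asymptotic decay of solutions for the Euler--Maxwell system, SIAM J. Math. Anal. 44 (2012).

\bibitem{X} J. Xu, Global classical solutions to the compressible Euler--Maxwell equations, arXiv:1109.5447.

\bibitem{XMK} J. Xu, N. Mori and S. Kawashima, $L^p$-$L^q$-$L^r$ estimates and minimal decay regularity for compressible Euler--Maxwell equations, arXiv:1410.4913.

\bibitem{Z} A. Zlato\v{s}, Exponential growth of the vorticity gradient for the Euler equation on the torus, Adv. Math. 268 (2015).

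\end{thebibliography}

\end{document}
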